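\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Taylor coefficients of bounded holomorphic functions on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a de Leeuw--Kahane--Katznelson theorem for the Taylor coefficients of bounded holomorphic functions on the unit ball of $\CC^n$. The necessary condition given by Parseval's identity becomes sufficient after an arbitrarily small change of exponent, and for $n \geq 3$ this change cannot be avoided.
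\end{abstract}

\section{Introduction}

The problem of how large the Fourier coefficients of a bounded function can be goes back at least to Paley \cite{Pa32}. On the circle it was solved by de Leeuw, Kahane, and Katznelson \cite{LKK77}: every square summable sequence is dominated, term by term, by the moduli of the coefficients of a continuous function. Kislyakov \cite{Ki81} showed that for one-sided sequences the function can be taken in the disc algebra. Thus Parseval's identity is the only restriction on the size of the Taylor coefficients of a bounded holomorphic function on the disc.\footnote{In the terminology of \cite{AS76}, the solid hull of $H^\infty$ is $\ell^2$.}

In several variables this problem has mostly been studied on polydiscs. We refer to \cite{Ki81,KX96} for the bidisc, and to Defant, Masty\l o, and P\'erez Hern\'andez \cite{DMP21} for estimates in any number of variables which lose a logarithm of the degree. On the unit ball $\BB \subset \CC^n$, Ryll and Wojtaszczyk \cite{RW83} found homogeneous polynomials whose $L^2$ and $L^\infty$ norms are comparable, and these lead to bounded functions with large homogeneous parts (see \cite{Ru86}). Bourgain \cite{Bo85,Bo16} built uniformly bounded bases of homogeneous polynomials for $n=2,3$. Such constructions do not allow one to prescribe the sizes of the individual coefficients. Random signs do, but for polynomials of degree $N$ they cost a factor $\sqrt{\log N}$ (see \cite[Chapter 6]{Ka85}).

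To formulate the problem on the ball, let $S = \partial\BB$ and $\NN = \{0,1,\ldots\}$. We normalise the monomials by $m_\alpha(z) = z^\alpha / \max_{w \in S} |w^\alpha|$, and expand holomorphic functions as $F = \sum_{\alpha \in \NN^n} F_\alpha m_\alpha$. We call $F$ a \emph{majorant} of a family $a = (a_\alpha)_{\alpha \in \NN^n}$ if $|F_\alpha| \geq |a_\alpha|$ for every $\alpha$. For $0 \leq q \leq 2$, put
\begin{equation*}
  \|a\|_{(q)} := \sup_{z \in S} \Big( \sum_\alpha |a_\alpha|^2 \, |m_\alpha(z)|^q \Big)^{1/2}.
\end{equation*}
These norms decrease as $q$ increases. When $n=1$ they all equal the $\ell^2$ norm. Parseval's identity on the orbits of the torus $\TT^n$ gives
\begin{equation}\label{parseval}
  \|(F_\alpha)\|_{(2)} \leq \|F\|_\infty ,
\end{equation}
so a family with a bounded majorant satisfies $\|a\|_{(2)} < \infty$. There are therefore two natural candidates for Kislyakov's theorem on the ball. The weak one asks for a bounded majorant whenever $\|a\|_{(0)} = \|a\|_{\ell^2}$ is finite, and the strong one asks for it whenever $\|a\|_{(2)}$ is finite.

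In this article we prove the weak form in every dimension, and we show that for $n \geq 3$ the condition $\|a\|_{(q)} < \infty$ guarantees a bounded majorant if and only if $q<2$. The main result is Theorem \ref{main}, which gives the majorant for all $q<2$ and all $n$. As a consequence, for nonnegative numbers $b_N$, a bounded holomorphic function $\sum c_\alpha z^\alpha$ with
\begin{equation*}
  |c_\alpha| \geq b_{|\alpha|} \sqrt{|\alpha|!/\alpha!} \quad \text{for all } \alpha
\end{equation*}
exists exactly when $\sum b_N^2 < \infty$. Another consequence is that at $q=2$ the factor $\sqrt{\log N}$ can be replaced by a power of $\log\log N$. In Theorem \ref{counter} we disprove the strong form for $n \geq 3$. One case is not settled here: we do not know whether the strong form holds when $n=2$.

The exponent $q$ determines the width of the region on which a monomial is counted, and so it resembles the aperture in the tent spaces of Coifman, Meyer, and Stein \cite{CMS85}. Our proof follows the scheme of \cite{LKK77}, which consists of choosing signs, truncating, and correcting the error by iteration.\footnote{A different approach on the circle, based on Bang's solution of the plank problem, is due to Nazarov \cite{Na97}.} We truncate on a separate torus for each group of monomials, and join the pieces by a stopping time. The counterexample uses Riesz products, as in Sidon's theorem on lacunary series \cite[Chapter VI]{Zy59}.

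Constants implicit in $\lesssim$ depend only on $n$. The \emph{spectrum} of $F$ is the set of $\alpha$ with $F_\alpha \neq 0$, and $S^\circ$ is the dense set of points of $S$ with no vanishing coordinate.

\section{Monomials and cells}\label{cells}

We first group together monomials of comparable size. For $\gamma \in \NN^n \setminus \{0\}$, write $|\gamma| = \sum_i \gamma_i$ and
\begin{equation*}
  J = J(\gamma) := \{ i : \gamma_i > 0 \}, \qquad r = r(\gamma) := \big( \sqrt{\gamma_i/|\gamma|} \big)_{i=1}^n \in S .
\end{equation*}
The maximum of $|z^\gamma|$ on $S$ is attained at $r$, so $m_\gamma(r) = 1$. For $z \in S^\circ$, the inequality $\log x \geq 1 - 1/x$ gives
\begin{equation}\label{decay}
  L_\gamma(z) := -\log |m_\gamma(z)| = |\gamma| \sum_{i \in J} r_i^2 \log \frac{r_i}{|z_i|}
  \geq \frac{|\gamma|}{2} \sum_{i=1}^n (r_i - |z_i|)^2 .
\end{equation}

We view $\RR^J$ as a coordinate subspace of $\RR^n$. Every $h \in \RR^J$ can be written uniquely as $h = s\gamma + v$ with $\sum_i v_i = 0$, and we define a Euclidean norm on $\RR^J$ by
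\begin{equation*}
  \|h\|_\gamma^2 := s^2 + \sum_{i \in J} \frac{v_i^2}{\gamma_i}.
\end{equation*}
Since $\gamma_i \geq 1$ on $J$, we have $|h_i| \leq 2\|h\|_\gamma \gamma_i$. In particular, if $\|\xi - \gamma\|_\gamma \leq 1/4$, then $\xi_i > 0$ for all $i \in J$. Finally, for $z \in S^\circ$ we consider the linear form
\begin{equation*}
  \ell_z(\xi) := \sum_{i \in J} \xi_i \log \frac{|z_i|}{r_i}, \qquad \xi \in \RR^J ,
\end{equation*}
which satisfies $\ell_z(\gamma) = -L_\gamma(z)$.

\begin{lem}\label{compare}
For $z \in S^\circ$ and $h \in \RR^J$ we have
\begin{equation}\label{linear}
  |\ell_z(h)| \leq 4 (L_\gamma(z) + 1) \|h\|_\gamma .
\end{equation}
If $0 < \delta \leq 1/16$ and $\alpha \in \ZZ^J$ satisfies $\|\alpha - \gamma\|_\gamma \leq 2\delta$, then $m_\alpha(r) \geq e^{-1}$ and
\begin{equation}\label{powers}
  e^{-2} |m_\gamma|^{1+8\delta} \leq |m_\alpha| \leq e\, |m_\gamma|^{1-8\delta} \quad \text{on } S .
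\end{equation}
\end{lem}

\begin{proof}
Let $\xi = (1+s)\gamma + v$ with $\sum v_i = 0$ and $\|\xi - \gamma\|_\gamma \leq 1/4$. The supremum of $\ell_z(\xi)$ over $z$ corresponds to $|z_i|^2 = \xi_i/|\xi|$, where $|\xi| = (1+s)|\gamma|$. Using $\log x \leq x-1$, we find
\begin{equation*}
  \sup_{z \in S^\circ} \ell_z(\xi) = \frac12 \sum_{i \in J} \xi_i \log \frac{\xi_i}{(1+s)\gamma_i}
  \leq \frac12 \sum_{i \in J} \frac{v_i^2}{(1+s)\gamma_i} \leq 1 .
\end{equation*}
Taking $\xi = \gamma \pm h$ with $\|h\|_\gamma = 1/4$ proves \eqref{linear}. Since $|m_\alpha(z)| = m_\alpha(r) e^{\ell_z(\alpha)}$ has supremum $1$, taking $\xi = \alpha$ gives $m_\alpha(r) \geq e^{-1}$. By \eqref{linear} we have $|\ell_z(\alpha) + L_\gamma(z)| \leq 8\delta L_\gamma(z) + 1$, and \eqref{powers} follows.
\end{proof}

\begin{dfn}
Fix $0 < \delta \leq 1/16$, and tile $\RR^{1+n}$ by a grid of half-open cubes of side $\eta := \delta/(7\sqrt n)$. A multi-index $\alpha$ has \emph{level} $k \in \NN$ if $2^k \leq |\alpha| < 2^{k+1}$. Two multi-indices of level $k$ belong to the same \emph{cell} if their sets $J(\alpha)$ agree and their points $(2^{-k}|\alpha|, 2^{k/2} r(\alpha))$ lie in the same cube.
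\end{dfn}

Let $\mc{Q}_k$ be the collection of cells of level $k$. In each cell $Q$ we choose a point $\gamma = \gamma_Q$, and we put
\begin{equation*}
  m_Q := m_\gamma, \qquad Q^* := \{ \alpha \in \ZZ^{J(\gamma)} : \|\alpha - \gamma\|_\gamma \leq 2\delta \} \subset \NN^n .
\end{equation*}
Note that $2^{k-1} \leq |\alpha| \leq 2^{k+2}$ when $\alpha \in Q^*$ and $Q \in \mc{Q}_k$. The $\TT^n$-orbit of $r(\gamma)$ is denoted by $\TT_Q$ and carries its invariant probability measure.

\begin{lem}\label{cover}
The cells have the following properties.
\begin{enumerate}
\item[(i)] If $\alpha \in Q$, then $\|\alpha - \gamma_Q\|_{\gamma_Q} \leq \delta$.
\item[(ii)] For every $k$ we have $\sum_{Q \in \mc{Q}_k} |m_Q|^{1/4} \lesssim \delta^{-n-1}$ on $S$.
\item[(iii)] Every $\alpha$ belongs to $\lesssim \delta^{-n-1}$ of the sets $Q^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha \in Q \in \mc{Q}_k$, put $\gamma = \gamma_Q$, and write $\alpha - \gamma = s\gamma + v$ as above. Then $|s| \leq \eta$ and $v_i = |\alpha|(r_i(\alpha)^2 - r_i(\gamma)^2)$. For $i \in J$ we have
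\begin{equation*}
  |r_i(\alpha) - r_i(\gamma)| \leq \eta 2^{-k/2} \leq r_i(\gamma) \leq 2^{-k/2}\sqrt{\gamma_i},
\end{equation*}
so that $|v_i| \leq 6\eta\sqrt{\gamma_i}$. Hence $\|\alpha - \gamma\|_\gamma^2 \leq (1+36n)\eta^2 \leq \delta^2$, which is (i).

By \eqref{decay}, $|m_Q(z)|^{1/4} \leq \exp(-|2^{k/2} r(\gamma_Q) - w|^2/8)$, where $w_i = 2^{k/2}|z_i|$. A grid cube of $\RR^n$ contains the point $2^{k/2} r(\gamma_Q)$ for $\lesssim \eta^{-1}$ cells $Q \in \mc{Q}_k$. Summing the Gaussian over the grid proves (ii).

If $\alpha \in Q^*$, then \eqref{powers} gives $|m_Q(r(\alpha))| \geq e^{-2}$, and the level of $Q$ can take at most four values. So (iii) follows from (ii).
\end{proof}

For a family $a$, write $\sigma_Q(a) := (\sum_{\alpha \in Q} |a_\alpha|^2)^{1/2}$. Evaluating at $z = r(\gamma_Q)$ and using Lemma \ref{compare}, we see that
\begin{equation}\label{sigma}
  \sigma_Q(a) \leq e \|a\|_{(2)} .
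\end{equation}
The next lemma lets us spread the mass of each cell over its enlargement. This is the only step at which the exponent has to change.

\begin{lem}\label{spread}
Suppose that $0 \leq q < q' \leq 2$ and $\delta = (q'-q)/32$. Let $a$ be finitely supported, let $\theta > 0$, and for each cell let $P_Q$ be a polynomial with spectrum in $Q^*$ such that $\|P_Q\|_{L^2(\TT_Q)} \leq \theta \sigma_Q(a)$. Then the family $b_\alpha := \sum_Q |(P_Q)_\alpha|$ satisfies
\begin{equation*}
  \|b\|_{(q')}^2 \lesssim \theta^2 \delta^{-n-1} \|a\|_{(q)}^2 .
\end{equation*}
\end{lem}

\begin{proof}
For $\alpha \in Q^*$ we have $|m_\alpha| \geq e^{-1}$ on $\TT_Q$, so $\sum_\alpha |(P_Q)_\alpha|^2 \leq e^2\theta^2\sigma_Q(a)^2$. Our choice of $\delta$ ensures that $q'(1-8\delta) \geq q(1+8\delta)$. By \eqref{powers}, it follows that $|m_\alpha|^{q'} \lesssim |m_\beta|^q$ for all $\alpha \in Q^*$ and $\beta \in Q$. The Cauchy--Schwarz inequality and Lemma \ref{cover}(iii) now give, on $S$,
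\begin{align*}
  \sum_\alpha b_\alpha^2 |m_\alpha|^{q'}
  &\lesssim \delta^{-n-1} \sum_Q \sum_{\alpha \in Q^*} |(P_Q)_\alpha|^2 |m_\alpha|^{q'} \\
  &\lesssim \theta^2\delta^{-n-1} \sum_Q \sum_{\beta \in Q} |a_\beta|^2 |m_\beta|^q . \qedhere
\end{align*}
\end{proof}

\section{Extension from a torus}\label{extension}

Fix a smooth function $\varphi \colon \RR \to [0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $Q$ be a cell, with $\gamma = \gamma_Q$ and with $J$ and $r$ as above. Points of $\TT_Q$ are written as $re^{i\theta}$ with $\theta \in \RR^J$, and $\hat g(\alpha)$ denotes the Fourier coefficient of $\theta \mapsto g(re^{i\theta})$.

\begin{dfn}
For a bounded Borel function $g$ on $\TT_Q$, the \emph{extension} of $g$ is the polynomial
\begin{equation*}
  V_Q g(z) := \sum_{\alpha \in Q^*} \varphi\big( \|\alpha - \gamma\|_\gamma/\delta \big)\, \hat g(\alpha) \frac{z^\alpha}{r^\alpha}.
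\end{equation*}
\end{dfn}

The operator $V_Q$ is a contraction on $L^2(\TT_Q)$. By Lemma \ref{cover}(i), it reproduces polynomials with spectrum in $Q$. Its kernel is localised with respect to the non-isotropic distance $d(z,\zeta) := |1 - \langle z,\zeta\rangle|^{1/2}$ on $S$.

\begin{lem}\label{kernel}
For $Q \in \mc{Q}_k$ and $z \in S^\circ$ there is a complex measure $\kappa$ on $\TT_Q$ such that $V_Q g(z) = \int g \, d\kappa$ for all $g$, and
\begin{equation*}
  \int \big( 1 + 2^{k/2} d(z,\zeta) \big) \, d|\kappa|(\zeta) \lesssim \delta^{-1} |m_Q(z)|^{1/4}.
\end{equation*}
\end{lem}

\begin{proof}
Put $L = L_\gamma(z)$, let $\theta \in \RR^J$ consist of the arguments of the coordinates $z_j$, and define a Schwartz function $K$ on $\RR^J$ by
\begin{equation*}
  \varphi\big( \|\xi - \gamma\|_\gamma/\delta \big) e^{\ell_z(\xi)} = \int_{\RR^J} K(y) e^{i\xi\cdot y} \, dy .
\end{equation*}
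Then $V_Q g(z) = \int K(y) g(re^{i(\theta+y)}) \, dy$. We let $\kappa$ be the image of $K(y)\,dy$ under $y \mapsto \zeta = re^{i(\theta+y)}$.

Let $T$ be a linear isometry from Euclidean $\RR^{|J|}$ onto $(\RR^J, \|\cdot\|_\gamma)$. The substitution $\xi = \gamma + \delta Tu$ turns the multiplier above into
\begin{equation*}
  \psi(u) = e^{-L} \varphi(|u|) e^{\delta \ell_z(Tu)} .
\end{equation*}
By \eqref{linear} we have $|\delta\ell_z(Tu)| \leq (L+1)|u|/4$. As $\psi$ is supported in $|u| \leq 2$, its derivatives of order at most $n+2$ are $\lesssim (1+L)^{n+2}e^{-L/2}$. Integrating by parts in the Fourier transform of $\psi$ and undoing the substitution, we obtain
\begin{equation}\label{moment}
  \int (1 + \|y\|_*) |K(y)| \, dy \lesssim \delta^{-1} (1+L)^{n+2} e^{-L/2},
\end{equation}
where $\|\cdot\|_*$ is the norm dual to $\|\cdot\|_\gamma$. With $\bar y = \gamma\cdot y/|\gamma|$, it is given by
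\begin{equation*}
  \|y\|_*^2 = (\gamma\cdot y)^2 + \sum_{j \in J} \gamma_j (y_j - \bar y)^2 \geq \sum_{j \in J} \gamma_j y_j^2 .
\end{equation*}

To estimate the distance, we write
\begin{equation*}
  1 - \langle \zeta, z\rangle = \sum_{j \in J} r_j^2 (1 - e^{iy_j}) + \sum_{j \in J} r_j (r_j - |z_j|) + \sum_{j \in J} r_j (r_j - |z_j|)(e^{iy_j} - 1).
\end{equation*}
The middle sum equals $\frac12\sum_{j=1}^n (r_j - |z_j|)^2$. Multiplying by $|\gamma| \geq 2^k$ and using \eqref{decay}, we get
\begin{equation*}
  2^k d(z,\zeta)^2 \leq |\gamma\cdot y| + \sum_{j \in J} \gamma_j y_j^2 + |\gamma| \sum_{j=1}^n (r_j - |z_j|)^2
  \leq \|y\|_* + \|y\|_*^2 + 2L .
\end{equation*}
The lemma follows from \eqref{moment}, since $(1+L)^{n+3}e^{-L/2} \lesssim e^{-L/4}$.
\end{proof}

We can now show that stopping on the tori $\TT_Q$ alone controls a sum of extensions on the whole sphere.

\begin{lem}[Stopping lemma]\label{stop}
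Let $\lambda > 0$, and for each cell let $g_Q$ be a Borel function on $\TT_Q$ with $|g_Q| \leq \lambda$. Put
\begin{equation*}
  D_k := \sum_{Q \in \mc{Q}_k} V_Q g_Q, \qquad G_k := D_0 + \cdots + D_k .
\end{equation*}
Suppose that $g_Q(\zeta) = 0$ whenever $Q \in \mc{Q}_k$ and $|G_j(\zeta)| > \lambda$ for some $j<k$. Then $\sup_k \|G_k\|_\infty \lesssim \lambda\delta^{-n-2}$.
\end{lem}

\begin{proof}
By Lemmas \ref{kernel} and \ref{cover}(ii), there is a number $A \geq \lambda$, comparable to $\lambda\delta^{-n-2}$, such that $\|D_k\|_\infty \leq A$ for all $k$. Since $D_k$ has degree at most $2^{k+2}$, Lemma \ref{bernstein} and summation of a geometric series give
\begin{equation}\label{lip}
  |G_j(z) - G_j(\zeta)| \lesssim A\, 2^{j/2} d(z,\zeta), \qquad z,\zeta \in S .
\end{equation}

Fix $z \in S^\circ$. We may assume that there is a first index $j$ with $|G_j(z)| > 2A$, and then $|G_j(z)| \leq 3A$. Let $k>j$ and $Q \in \mc{Q}_k$. If $g_Q(\zeta) \neq 0$, then $|G_j(\zeta)| \leq A$, and \eqref{lip} forces $2^{j/2} d(z,\zeta) \gtrsim 1$. Hence, by Lemma \ref{kernel},
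\begin{equation*}
  |V_Q g_Q(z)| \lesssim \lambda \int 2^{j/2} d(z,\zeta) \, d|\kappa|(\zeta) \lesssim 2^{(j-k)/2} \lambda\delta^{-1} |m_Q(z)|^{1/4}.
\end{equation*}
Summing over $Q$ gives $|D_k(z)| \lesssim 2^{(j-k)/2} A$, and summing over $k>j$ finishes the proof.
\end{proof}

\section{Majorants: the range $q<2$}\label{positive}

In this section $M := (5n+7)/2$, and $A(\BB)$ is the ball algebra, that is, the uniform closure of the polynomials.

\subsection{The majorisation theorem}

We begin with an approximate version.

\begin{prop}\label{approx}
Let $0 \leq q < q' \leq 2$ and $0 < \theta < 1$, and let $a$ be finitely supported. Then there are signs $\ve_\alpha = \pm1$ and a polynomial $G$ such that
\begin{equation*}
  \|G\|_\infty \lesssim \theta^{-2} (q'-q)^{-M} \|a\|_{(q)}, \qquad
  \|(G_\alpha - \ve_\alpha a_\alpha)\|_{(q')} \leq \theta \|a\|_{(q)} .
\end{equation*}
\end{prop}

\begin{proof}
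The constant term can be added at the end, so we assume that $a_0 = 0$ and $\|a\|_{(q)} = 1$. We use cells with $\delta = (q'-q)/32$, and write $\sigma_Q = \sigma_Q(a)$. By averaging over all choices of signs, we can select them so that
\begin{equation*}
  p_Q := \sum_{\alpha \in Q} \ve_\alpha a_\alpha m_\alpha \quad \text{satisfies} \quad \|p_Q\|_{L^4(\TT_Q)}^4 \leq 3\sigma_Q^4
\end{equation*}
for every cell. Given $\lambda \geq 1$, we define functions $g_Q$ by induction on the level. In the notation of Lemma \ref{stop}, for $Q \in \mc{Q}_k$ we put
\begin{equation*}
  E_Q := \big\{ \zeta \in \TT_Q : |p_Q(\zeta)| > \lambda \text{ or } |G_j(\zeta)| > \lambda \text{ for some } j<k \big\}
\end{equation*}
and $g_Q := p_Q \ind_{\TT_Q \setminus E_Q}$. Only finitely many $g_Q$ are nonzero. By Lemma \ref{stop}, the polynomial $G := \sum_Q V_Q g_Q$ satisfies $\|G\|_\infty \lesssim \lambda\delta^{-n-2}$.

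Next we show that the sets $E_Q$ are small. Since $\|V_Q g_Q\|_{L^2(\TT_Q)} \leq \sigma_Q$, Lemma \ref{spread} gives
\begin{equation*}
  \sum_k \sum_\alpha |(D_k)_\alpha|^2 |m_\alpha(z)|^2 \lesssim \delta^{-n-1} \quad \text{for all } z \in S .
\end{equation*}
In particular $\sum_k \|D_k\|_{L^2(\TT_Q)}^2 \lesssim \delta^{-n-1}$ for every cell $Q$. We apply Lemma \ref{maximal} to the functions $t \mapsto D_k(e^{it}\zeta)$ and integrate over $\zeta \in \TT_Q$, to find that
\begin{equation*}
  \big\| \sup_j |G_j| \big\|_{L^2(\TT_Q)}^2 \lesssim \delta^{-n-1}.
\end{equation*}
Together with \eqref{sigma} and Chebyshev's inequality, this shows that $E_Q$ has measure $|E_Q| \lesssim \lambda^{-2}\delta^{-n-1}$.

As $p_Q - V_Q g_Q = V_Q(p_Q \ind_{E_Q})$, we deduce that
\begin{equation*}
  \|p_Q - V_Q g_Q\|_{L^2(\TT_Q)}^2 \leq \|p_Q\|_{L^4(\TT_Q)}^2 |E_Q|^{1/2} \lesssim \lambda^{-1}\delta^{-(n+1)/2} \sigma_Q^2 .
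\end{equation*}
A second application of Lemma \ref{spread} yields
\begin{equation*}
  \|(G_\alpha - \ve_\alpha a_\alpha)\|_{(q')}^2 \lesssim \lambda^{-1}\delta^{-3(n+1)/2}.
\end{equation*}
It remains to take for $\lambda$ a sufficiently large multiple of $\theta^{-2}\delta^{-3(n+1)/2}$.
\end{proof}

\begin{thm}\label{main}
Let $n \geq 1$ and $0 \leq q < 2$. Every family $a$ with $\|a\|_{(q)} < \infty$ has a majorant $F \in H^\infty(\BB)$ with
\begin{equation*}
  \|F\|_\infty \lesssim (2-q)^{-M} \|a\|_{(q)} .
\end{equation*}
If moreover $\|a \ind_{\{|\alpha|>N\}}\|_{(q)} \to 0$ as $N \to \infty$, then $F$ can be taken in $A(\BB)$.
\end{thm}

In particular, every family in $\ell^2$ has a majorant in the ball algebra.

\begin{proof}
We may assume that $a_\alpha \geq 0$ and $\|a\|_{(q)} = 1$. It suffices to treat the case in which the tails tend to zero: the general case follows by applying it to $a\ind_{\{|\alpha| \leq N\}}$ and using Montel's theorem. For $j \in \NN$ put
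\begin{equation*}
  q_j := 2 - \frac{2-q}{j+1}, \qquad c_j := 1 + \frac{1}{j+1}, \qquad \mu_j := \frac{1}{(j+1)(j+2)},
\end{equation*}
so that $q_{j+1} - q_j = (2-q)\mu_j$ and $c_j - c_{j+1} = \mu_j$. We construct polynomials $F^j$, starting from $F^0 = 0$, such that the deficits
\begin{equation*}
  \rho^j_\alpha := (c_j a_\alpha - |F^j_\alpha|)_+ \quad \text{satisfy} \quad \|\rho^j\|_{(q_j)} \leq 2^{1-j}.
\end{equation*}

Given $F^j$, choose $N$ with $\|a\ind_{\{|\alpha|>N\}}\|_{(q)} \leq 2^{-j-2}$. Put $b_\alpha = 4a_\alpha$ if $|\alpha|\leq N$ and $|F^j_\alpha| < c_{j+1}a_\alpha$, and $b_\alpha = 0$ otherwise. Where $b_\alpha \neq 0$ we have $\rho^j_\alpha \geq \mu_j a_\alpha$, so that $\|b\|_{(q_j)} \leq 2^{3-j}/\mu_j$. Proposition \ref{approx} with $\theta = \mu_j/16$ provides signs and a polynomial $G$ with
\begin{equation*}
  \|G\|_\infty \lesssim (2-q)^{-M} \mu_j^{-M-3} 2^{-j}, \qquad \|(G_\alpha - \ve_\alpha b_\alpha)\|_{(q_{j+1})} \leq 2^{-j-1}.
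\end{equation*}
Set $F^{j+1} := F^j + G$. For $|\alpha| \leq N$ we have $|F^j_\alpha + \ve_\alpha b_\alpha| \geq c_{j+1}a_\alpha$, whichever sign occurs. Therefore
\begin{equation*}
  \rho^{j+1}_\alpha \leq |G_\alpha - \ve_\alpha b_\alpha| + 2a_\alpha \ind_{\{|\alpha|>N\}},
\end{equation*}
and so $\|\rho^{j+1}\|_{(q_{j+1})} \leq 2^{-j}$.

Since $\sum_j \mu_j^{-M-3}2^{-j} < \infty$, the polynomials $F^j$ converge uniformly to a function $F$ with the stated bound. Evaluating at a maximum point of $|m_\alpha|$ shows that $\rho^j_\alpha \leq 2^{1-j}$. Hence $|F_\alpha| \geq a_\alpha$ for every $\alpha$.
\end{proof}

\subsection{Dyadic blocks, invariant families and polynomials}

Write $a^{(k)}$ for the restriction of $a$ to the multi-indices of level $k$. Using cells with $\delta = 1/16$, we obtain from \eqref{powers}, \eqref{sigma}, and Lemma \ref{cover}(ii) that
\begin{equation}\label{oneblock}
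  \|a^{(k)}\|_{(1)}^2 \lesssim \sup_{z \in S} \sum_{Q \in \mc{Q}_k} \sigma_Q(a^{(k)})^2 |m_Q(z)|^{1/2} \lesssim \|a^{(k)}\|_{(2)}^2 .
\end{equation}
Thus within a single level the change of exponent is harmless. This has three consequences.

\begin{cor}\label{blocks}
If $\sum_k \|a^{(k)}\|_{(2)}^2 < \infty$, then $a$ has a majorant in $A(\BB)$.
\end{cor}

\begin{proof}
By \eqref{oneblock}, $\|a\|_{(1)}$ is finite and the tails of $a$ tend to zero in this norm. So Theorem \ref{main} applies with $q=1$.
\end{proof}

\begin{cor}
Let $(b_N)_{N \in \NN}$ be nonnegative. There is a function $\sum c_\alpha z^\alpha$ in $H^\infty(\BB)$ with $|c_\alpha| \geq b_{|\alpha|}\sqrt{|\alpha|!/\alpha!}$ for all $\alpha$ if and only if $\sum_N b_N^2 < \infty$. In that case it can be taken in $A(\BB)$.
\end{cor}

\begin{proof}
By the multinomial theorem, $\sum_{|\alpha|=N} (N!/\alpha!) |z^\alpha|^2 = 1$ on $S$. Necessity now follows from \eqref{parseval}, and sufficiency from Corollary \ref{blocks}.
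\end{proof}

\begin{cor}\label{loglog}
If $a$ is supported in $\{|\alpha| \leq N\}$, where $N \geq 16$, then it has a majorant $F \in A(\BB)$ with $\|F\|_\infty \lesssim (\log\log N)^M \|a\|_{(2)}$.
\end{cor}

\begin{proof}
By \eqref{oneblock} we have $\|a\|_{(1)} \lesssim \sqrt{\log N}\,\|a\|_{(2)}$. For $q = 2 - 1/\log\log N$, H\"older's inequality then gives
\begin{equation*}
  \|a\|_{(q)} \leq \|a\|_{(1)}^{2-q} \|a\|_{(2)}^{q-1} \lesssim \|a\|_{(2)},
\end{equation*}
and we apply Theorem \ref{main}.
\end{proof}

\section{The endpoint: $q=2$}\label{endpoint}

We now show that the range of exponents in Theorem \ref{main} is optimal for $n \geq 3$. The construction takes place in $\CC^3$. We first find a finite family for which every majorant of small norm contains an additional monomial that is too large somewhere on the sphere. We then arrange many such families so that the additional monomials contradict \eqref{parseval}.

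Fix an integer $R \geq 64$. Let $\mc{E}$ be the set of all $\ve \in \{-1,0,1\}^R$ with $\sum_k \ve_k = 1$, apart from the $R$ coordinate vectors.

\subsection{A configuration on the moment curve}

For $1 \leq k \leq R$, put $t_k := 100^{-k}$ and $u_k := (t_k, t_k^2, t_k^3)$.

\begin{lem}\label{curve}
For every $\ve \in \mc{E}$ there is a nonzero $l \in \RR^2$ such that
\begin{equation*}
  (l,1)\cdot \sum_k \ve_k u_k < \min_k\, (l,1)\cdot u_k .
\end{equation*}
\end{lem}

\begin{proof}
It is enough to find a monic cubic polynomial $P$, nonnegative on $[0,\infty)$, with $\sum_k \ve_k P(t_k) < 0$. Indeed, since $\sum \ve_k = 1$, its linear and quadratic coefficients then form a vector $l$ satisfying the inequality, and a small perturbation makes $l$ nonzero. Let $i<j$ be the first two indices at which $\ve$ does not vanish.

If $\ve_i = -1$, we take $P(t) = t^3$.

If $\ve_i = 1$ and $\ve_j = -1$, we take $P(t) = t(t-t_i)^2$. For $k>i$ we have $0.98\, t_i^2 t_k \leq P(t_k) \leq t_i^2 t_k$, so the sum is at most $t_i^2 t_j(-0.98 + 1/99) < 0$.

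If $\ve_i = \ve_j = 1$, we take $P(t) = (1+t)(t-t_i)^2$. For $k>i$ we have $1.9\, t_i t_k \leq P(0) - P(t_k) \leq 2t_i t_k$. As $P(t_i) = 0$ and $\sum_{k>i} \ve_k = 0$, it follows that
\begin{equation*}
  \sum_k \ve_k P(t_k) = -\sum_{k>i} \ve_k (P(0) - P(t_k)) \leq t_i t_j (-1.9 + 2/99) < 0 . \qedhere
\end{equation*}
\end{proof}

Let $\Sigma$ be the set of points of $S \subset \CC^3$ with positive real coordinates. For a family $a$, write
\begin{equation*}
  W_a(z) := \sum_\alpha |a_\alpha|^2 m_\alpha(z)^2, \qquad z \in \Sigma ,
\end{equation*}
so that $\|a\|_{(2)}^2 = \sup_\Sigma W_a$. We next place the configuration in an arbitrarily small part of $\Sigma$. It is essential that the numbers $\kappa_\ve$ below do not depend on which part is chosen.

\begin{lem}\label{gadget}
There are numbers $\kappa_\ve > 0$, $\ve \in \mc{E}$, with the following property. Let $U \subset \Sigma$ be nonempty and relatively open, and let $\eta, N_0 > 0$. Then there exist a finitely supported family $a \geq 0$, multi-indices $\omega_\ve$, and pairwise disjoint nonempty open sets $U_\ve \subset U$, such that:
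\begin{enumerate}
\item[(i)] the $\omega_\ve$ and the multi-indices in the support of $a$ have degree greater than $N_0$;
\item[(ii)] $W_a \leq 1$ on $\Sigma$, $W_a \leq \eta$ on $\Sigma \setminus U$, and $\kappa_\ve/2 \leq W_a \leq 2\kappa_\ve$ on $U_\ve$;
\item[(iii)] if $F$ is a majorant of $a$ with $\|F\|_\infty \leq \sqrt R/8$, then for some $\ve \in \mc{E}$ we have $|F_{\omega_\ve}|^2 m_{\omega_\ve}^2 \geq R\,W_a$ on $U_\ve$.
\end{enumerate}
\end{lem}

\begin{proof}
We first choose some data which depend only on $R$. For $\xi = (v,y) \in \RR^2 \times (0,\infty)$ and $w \in \RR^2$, put
\begin{equation*}
  H(\xi,w) := \exp\Big( -\frac{|v - yw|^2}{2y} \Big), \qquad \Lambda_w(\xi) := v\cdot w - \frac{y|w|^2}{2},
\end{equation*}
so that $H(\xi,w) = H(\xi,0)e^{\Lambda_w(\xi)}$. Given $\ve \in \mc{E}$, take $l$ from Lemma \ref{curve} and set $w_\ve := -2l/|l|^2$. Then $\Lambda_{w_\ve}(\xi)$ is a fixed negative multiple of $(l,1)\cdot\xi$. Let
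\begin{equation*}
  \xi_k := \Theta u_k + (0,0,Y), \qquad \xi_\ve := \sum_k \ve_k \xi_k .
\end{equation*}
The differences $\xi_\ve - \xi_k$ do not depend on $Y$. By Lemma \ref{curve}, we can therefore fix $\Theta$ so large that
\begin{equation}\label{gap}
  e^{\Lambda_{w_\ve}(\xi_\ve)} > 9^R R \max_k e^{\Lambda_{w_\ve}(\xi_k)} \quad \text{for all } \ve \in \mc{E}.
\end{equation}
We then fix $Y$ so large that all $\xi_k$ and $\xi_\ve$ have positive last coordinate and $H(\xi_k,0) > 1/4$ for all $k$. Finally, we put $\kappa_\ve := R^{-1}\sum_k H(\xi_k,w_\ve)$.

Now choose $z^0 \in U$ and let $x_i = (z^0_i)^2$. We identify $\RR^2$ isometrically with the plane $\{v \in \RR^3 : \sum v_i = 0\}$, normed by $|v|^2 = \sum v_i^2/x_i$. Suppose that, as $N \to \infty$,
\begin{equation*}
  \alpha = Nyx + \sqrt N v + O(1), \qquad z_i^2 = x_i + w_i/\sqrt N .
\end{equation*}
Then $\alpha/|\alpha| = x + v/(y\sqrt N) + O(1/N)$, and Taylor's formula gives
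\begin{equation}\label{limit}
  m_\alpha(z)^2 = \exp\Big( -\sum_i \alpha_i \log\frac{\alpha_i}{|\alpha| z_i^2} \Big) \longrightarrow H((v,y),w).
\end{equation}
Let $\alpha^k \in \NN^3$ correspond in this way to $\xi_k$, and let $z^\ve \in \Sigma$ correspond to $w_\ve$. Then $\omega_\ve := \sum_k \ve_k\alpha^k$ corresponds to $\xi_\ve$. We let $a$ equal $R^{-1/2}$ at $\alpha^1,\ldots,\alpha^R$ and vanish elsewhere.

For large $N$, the $\alpha^k$ are distinct, the $\omega_\ve$ lie in $\NN^3$, the $z^\ve$ lie in $U$, and (i) holds. Clearly $W_a \leq 1$. Since $r(\alpha^k) \to z^0$, \eqref{decay} shows that $W_a \leq \eta$ outside $U$ for large $N$. By \eqref{gap} and \eqref{limit}, for large $N$ we also have $m_{\alpha^k}(z^0) > 1/2$, and at $z = z^\ve$,
\begin{equation}\label{open}
  \frac{\kappa_\ve}{2} < W_a(z) < 2\kappa_\ve, \qquad \frac{m_{\omega_\ve}(z)^2}{m_{\omega_\ve}(z^0)^2} > 9^R R\, W_a(z).
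\end{equation}
Moreover, a nontrivial combination of $t_1^3,\ldots,t_R^3$ with coefficients in $\{-1,0,1\}$ is nonzero, so for large $N$ the same is true of $\alpha^1,\ldots,\alpha^R$. Fix an $N$ with all these properties. For each $\ve$, the conditions \eqref{open} define a nonempty open subset of $U$. Shrinking these finitely many sets, we obtain disjoint nonempty open sets $U_\ve$, and (ii) is proved.

Let $F$ be as in (iii), and put $c_\alpha := F_\alpha m_\alpha(z^0)$. The function $F(z^0_1\zeta_1, z^0_2\zeta_2, z^0_3\zeta_3)$ is bounded and holomorphic in the unit polydisc. Hence the $c_\alpha$ are the Fourier coefficients of a function $f$ on $\TT^3$ with $\|f\|_\infty \leq \|F\|_\infty$. Choose unimodular $\tau_k$ with $\tau_k c_{\alpha^k} = |c_{\alpha^k}|$, and form the Riesz product
\begin{equation*}
  \Pi(\theta,s) := \prod_{k=1}^R \Big( 1 + \operatorname{Re}\big( \tau_k e^{is} e^{-i\alpha^k\cdot\theta} \big) \Big)
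\end{equation*}
on $\TT^3 \times \TT$. It is nonnegative, and by the choice of $N$ it has mean one. Integrating it against $f(\theta)e^{-is}$, we obtain
\begin{equation*}
  \frac{\sqrt R}{8} \geq \frac12 \sum_k |c_{\alpha^k}| - \sum_{\ve \in \mc{E}} |c_{\omega_\ve}| \geq \frac{\sqrt R}{4} - \sum_{\ve \in \mc{E}} |c_{\omega_\ve}| .
\end{equation*}
Since $R \geq 64$ and $\mc{E}$ has at most $3^R$ elements, some $\ve$ satisfies $|c_{\omega_\ve}| \geq 3^{-R}$. Now (iii) follows from the second inequality in \eqref{open}.
\end{proof}

\subsection{The counterexample}

\begin{thm}\label{counter}
Let $n \geq 3$. There is a family $a$ with $\|a\|_{(2)} < \infty$ which has no majorant in $H^\infty(\BB)$.
\end{thm}

\begin{proof}
A family on $\NN^3$, extended by zero to $\NN^n$, keeps its norm, and its majorants can be restricted to $\CC^3$. So we may assume that $n=3$.

For a finite word $\nu = (\ve^1,\ldots,\ve^j)$ in the alphabet $\mc{E}$, put $\kappa(\nu) := \kappa_{\ve^1} + \cdots + \kappa_{\ve^j}$. The set $\mc{T}$ of words with $\kappa(\nu) < 1$ is a finite tree. Starting from $U_\emptyset = \Sigma$, we run through $\mc{T}$ in order of increasing length, and for each $\nu$ we apply Lemma \ref{gadget} to $U_\nu$ with $\eta = 1/\#\mc{T}$. Each time we take $N_0$ larger than all degrees used before. This produces a family $a^\nu$, multi-indices $\omega_{\nu\ve}$, and disjoint open sets $U_{\nu\ve} \subset U_\nu$. Put $a^R := \sum_{\nu \in \mc{T}} a^\nu$. The supports are disjoint, so $W_{a^R} = \sum_\nu W_{a^\nu}$.

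Given $z \in \Sigma$, the words $\nu \in \mc{T}$ with $z \in U_\nu$ are the initial segments of a single word $\nu^* \in \mc{T}$. By (ii), the proper initial segments contribute at most $2\kappa(\nu^*) < 2$ to $W_{a^R}(z)$. The word $\nu^*$ contributes at most $1$, and all other words together contribute at most $1$. Thus $\|a^R\|_{(2)} \leq 2$.

Suppose that $F$ is a majorant of $a^R$ with $\|F\|_\infty \leq \sqrt R/8$. We start from the empty word and append at each step a letter supplied by (iii), until we reach a word $\nu$ with $\kappa(\nu) \geq 1$. The multi-indices $\omega$ met along the way are distinct. For $z \in U_\nu$, properties (ii) and (iii) together with \eqref{parseval} therefore give
\begin{equation*}
  \|F\|_\infty^2 \geq \sum_\omega |F_\omega|^2 m_\omega(z)^2 \geq \frac{R\,\kappa(\nu)}{2} \geq \frac R2 ,
\end{equation*}
a contradiction. So every majorant of $a^R$ has norm greater than $\sqrt R/8$.

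Finally, let $a := \sum_{j \geq 1} 2^{-j} a^{R_j}$ with $R_j = 64\cdot 16^j$. Then $\|a\|_{(2)} \leq 2$. If $F$ is a majorant of $a$, then $2^jF$ is a majorant of $a^{R_j}$, and so $\|F\|_\infty > 2^j$ for every $j$.
\end{proof}

\begin{rmk}
Lemma \ref{curve} needs three dimensions. Among sufficiently many points in convex position in the plane there are always three for which $u_i - u_j + u_k$ lies in the convex hull of the set. Our construction therefore gives no information on the endpoint in $\CC^2$, where we have only the upper bound of Corollary \ref{loglog}.
\end{rmk}

\appendix

\section{Two classical inequalities}

We include proofs of the two standard estimates used above. The first is a form of Bernstein's inequality.

\begin{lem}\label{bernstein}
If $P$ is a holomorphic polynomial of degree at most $N$, where $N \geq 1$, then
\begin{equation*}
  |P(z) - P(\zeta)| \leq 4e\sqrt N\, d(z,\zeta)\, \|P\|_\infty, \qquad z,\zeta \in S .
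\end{equation*}
\end{lem}

\begin{proof}
Let $\rho = 1 + 1/N$. The maximum principle on complex lines through the origin gives $|P| \leq \rho^N\|P\|_\infty \leq e\|P\|_\infty$ on $\rho\BB$. By the Schwarz lemma in the ball \cite[Theorems 2.2.2 and 8.1.4]{Ru80}, we have $|P(z) - P(\zeta)| \leq 2e\,\Delta\,\|P\|_\infty$, where
\begin{equation*}
  \Delta^2 = 1 - \frac{(1-\rho^{-2})^2}{|1 - \rho^{-2}\langle z,\zeta\rangle|^2} .
\end{equation*}
Since $|1 - \rho^{-2}\langle z,\zeta\rangle| \leq 1 - \rho^{-2} + d(z,\zeta)^2$ and $1 - \rho^{-2} \geq 1/(2N)$, we get $\Delta^2 \leq 4N d(z,\zeta)^2$.
\end{proof}

The second is Kolmogorov's maximal inequality for lacunary partial sums (see \cite[Chapter XIII]{Zy59}).

\begin{lem}\label{maximal}
Let $h_0,h_1,\ldots$ be finitely many trigonometric polynomials on the circle, where $h_k$ has frequencies in $[2^{k-1},2^{k+2}]$. Then
\begin{equation*}
  \Big\| \sup_j \Big| \sum_{k \leq j} h_k \Big| \Big\|_2^2 \lesssim \sum_k \|h_k\|_2^2 .
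\end{equation*}
\end{lem}

\begin{proof}
We may restrict $k$ to one residue class modulo $4$. The $h_k$ are then orthogonal. For $j$ in this class, $\sum_{k \leq j} h_k$ is the de la Vall\'ee Poussin mean of $h := \sum_k h_k$ whose multiplier equals one up to $2^{j+2}$ and vanishes from $2^{j+3}$ on. These means are bounded pointwise by a constant multiple of the Hardy--Littlewood maximal function of $h$, and the maximal theorem completes the proof.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AS76}
J.~M. Anderson and A.~L. Shields, \emph{Coefficient multipliers of Bloch functions}, Trans. Amer. Math. Soc. \textbf{224} (1976), 255--265.

\bibitem{Bo85}
J.~Bourgain, \emph{Applications of the spaces of homogeneous polynomials to some problems on the ball algebra}, Proc. Amer. Math. Soc. \textbf{93} (1985), 277--283.

\bibitem{Bo16}
J.~Bourgain, \emph{On uniformly bounded bases in spaces of holomorphic functions}, Amer. J. Math. \textbf{138} (2016), 571--584.

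\bibitem{CMS85}
R.~R. Coifman, Y.~Meyer, and E.~M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem{DMP21}
A.~Defant, M.~Masty\l o, and A.~P\'erez Hern\'andez, \emph{Variants of a multiplier theorem of Kislyakov}, arXiv:2107.10131 (2021).

\bibitem{Ka85}
J.-P. Kahane, \emph{Some random series of functions}, second ed., Cambridge University Press, Cambridge, 1985.

\bibitem{Ki81}
S.~V. Kislyakov, \emph{Fourier coefficients of boundary values of functions that are analytic in the disc and bidisc}, Trudy Mat. Inst. Steklov. \textbf{155} (1981), 77--94.

\bibitem{KX96}
S.~V. Kislyakov and Q.~Xu, \emph{Real interpolation and singular integrals}, Algebra i Analiz \textbf{8} (1996), no.~4, 75--109.

\bibitem{LKK77}
K.~de~Leeuw, J.-P. Kahane, and Y.~Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{285} (1977), A1001--A1003.

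\bibitem{Na97}
F.~L. Nazarov, \emph{The Bang solution of the coefficient problem}, Algebra i Analiz \textbf{9} (1997), no.~2, 272--287.

\bibitem{Pa32}
R.~E. A.~C. Paley, \emph{A note on power series}, J. London Math. Soc. \textbf{7} (1932), 122--130.

\bibitem{Ru80}
W.~Rudin, \emph{Function theory in the unit ball of $\CC^n$}, Springer, New York, 1980.

\bibitem{Ru86}
W.~Rudin, \emph{New constructions of functions holomorphic in the unit ball of $\CC^n$}, CBMS Regional Conference Series in Mathematics, vol.~63, American Mathematical Society, Providence, 1986.

\bibitem{RW83}
J.~Ryll and P.~Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{Zy59}
A.~Zygmund, \emph{Trigonometric series}, second ed., vols. I and II, Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
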